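\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[all]{xy}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=red, urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}

\newcommand{\gitq}{/\hspace{-0.25pc}/}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fg}{\mathfrak{g}}

\begin{document}

\title[The associated form morphism is an immersion]
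{A short proof that the associated form morphism is an immersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fedorchuk and Isaev that associated forms embed the
moduli space of smooth hypersurfaces of degree $d+1$ in $\PP^{n-1}$ into the GIT moduli space of
hypersurfaces of degree $n(d-1)$. The stability theorems on which the original proof rests are
proved along the way.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $n\ge 2$ and $m\ge 3$. Geometric Invariant Theory \cite{GIT} attaches to hypersurfaces of
degree $m$ in $\PP^{n-1}$ the projective variety
\[
V_{m,n}:=\PP\bigl(\CC[x_1,\dots,x_n]_m\bigr)^{ss}\gitq \SL(n),
\]
in which the smooth hypersurfaces form an affine open subset $U_{m,n}$. The Milnor algebra of a
smooth form $f$ of degree $m$ is Gorenstein with socle in degree $n(m-2)$. Its Macaulay inverse
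system is a form $A(f)$ of that degree in the dual variables, called the \emph{associated form}
of $f$ \cite{EI,AI1}. Alper and Isaev asked whether $A$ induces an immersion of moduli spaces,
and showed that it does for $n=2$ \cite{AI2}. The general case is the following theorem of
Fedorchuk and Isaev \cite[Theorem 1.1]{FI2}.

\begin{theorem}\label{T:main}
The associated form of every smooth form is semistable, and the induced morphism
\[
\bar A\colon U_{m,n}\to V_{n(m-2),n}
\]
is a locally closed immersion.
\end{theorem}

The proof in \cite{FI2} builds on the semistability of gradient points \cite{F1}, on the
description of the fibers of the gradient morphism \cite{F2}, and on the polystability of
associated forms, which is the main theorem of \cite{FI1}. We give a proof that assumes none of
these results. Apart from basic facts about quotients and complete intersections, it uses only
the four classical theorems stated in Section \ref{S:prelim}.

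As in \cite{AI2,FI2}, we factor $A$ through a Grassmannian and treat the two factors separately.
For the first factor, the gradient morphism, we regard $f$ as a symmetric tensor and its gradient
as the same tensor acted on by a larger group. A vector of minimal length for the smaller group
is then minimal for the larger one. This replaces the analysis of initial monomials in
\cite[Section 3]{F1} and \cite[Section 4]{FI2}. The comparison of local invariants at direct
sums, where the stabilizer jumps, becomes K\H{o}nig's theorem on perfect matchings. We obtain a
closed immersion of the whole of $V_{m,n}$, as in \cite[Theorem 2.1]{FI2}. For the second factor,
a computation of a few lines with a trace map (Lemma \ref{L:trace}) replaces the comparison of
free resolutions in \cite[Section 3]{FI1}. The steps that come from earlier work are credited
where they occur. We do not revisit the separate study of $\bar A$ along the discriminant in
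\cite[Section 5]{FI2}.

\subsection{Notation and conventions}
We work over $\CC$ and put $d:=m-1$ and $\nu:=n(d-1)$. Let $V$ be an $n$-dimensional Hermitian
vector space; every space of tensors built from $V$ carries the induced Hermitian product. We
write $S:=\Sym V=\CC[x_1,\dots,x_n]$ and $\SL(n):=\SL(V)$. The polar pairing identifies the space
$\D_\nu$ of forms of degree $\nu$ in the dual variables with $S_\nu^\vee$, and we view its
elements as functionals on $S$ that vanish in all other degrees. A point of a projective space is
\emph{polystable} if a non-zero vector over it has a closed $\SL(n)$-orbit. Equivalently, it is
semistable and its orbit is closed in the semistable locus. Grassmannians are taken in their
Pl\"ucker embeddings.

\section{Factorization of the associated form morphism}

Let $\Grass(n,S_d)_{\Res}$ be the set of $n$-dimensional subspaces $U\subset S_d$ with no base
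point in $\PP^{n-1}$. It is the non-vanishing locus of an invariant, the resultant, and hence a
saturated affine open subset of $\Grass(n,S_d)^{ss}$. For such a $U$, the ideal $I:=(U)$ is a
complete intersection, so $S/I$ is Gorenstein with socle in degree $\nu$. Thus
$I_\nu=US_{\nu-d}$ is a hyperplane in $S_\nu$, and a functional $\omega\in\D_\nu$ with this
kernel satisfies
\begin{equation}\label{E:gorenstein}
I=\{h\in S\mid \omega(hS)=0\}.
\end{equation}
Setting $\bA(U):=[\omega]$ defines an equivariant morphism
$\bA\colon\Grass(n,S_d)_{\Res}\to\PP(\D_\nu)$.

For $f\in S_m$, put $\nabla f:=\langle\partial f/\partial x_1,\dots,\partial f/\partial
x_n\rangle$. Then $f$ is smooth exactly when $\nabla f\in\Grass(n,S_d)_{\Res}$, and in that case
$[A(f)]=\bA(\nabla f)$. We prove one theorem for each factor.

\begin{theorem}\label{T:gradient}
The map $\nabla$ sends $\PP(S_m)^{ss}$ to $\Grass(n,S_d)^{ss}$ and induces a closed immersion
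\[
\overline\nabla\colon \PP(S_m)^{ss}\gitq\SL(n)\to\Grass(n,S_d)^{ss}\gitq\SL(n).
\]
\end{theorem}

\begin{theorem}\label{T:bA}
The map $\bA$ takes values in $\PP(\D_\nu)^{ss}$ and induces a locally closed immersion
\[
\bar\bA\colon \Grass(n,S_d)_{\Res}\gitq\SL(n)\to\PP(\D_\nu)^{ss}\gitq\SL(n).
\]
\end{theorem}

\begin{proof}[Proof of Theorem {\rm\ref{T:main}}]
The preimage of $\Grass(n,S_d)_{\Res}\gitq\SL(n)$ under $\overline\nabla$ is $U_{m,n}$. So
$\bar A$ is a closed immersion followed by the locally closed immersion $\bar\bA$.
\end{proof}

\section{Preliminaries on closed orbits}\label{S:prelim}

We use freely the basic properties of quotients by reductive groups \cite[Chapter 1]{GIT}. Each
fiber contains a unique closed orbit, which lies in the closure of every orbit in the fiber.
Disjoint closed invariant sets have disjoint closed images. An equivariant closed immersion
induces a closed immersion of quotients.

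Let $\Gamma$ be an algebraic subgroup of $\GL(V)$ or $\GL(V)\times\GL(V)$ that is closed under
taking adjoints; such a group is reductive. Let $W$ be a representation of $\Gamma$ on a space of
tensors. A vector $v\in W$ is called \emph{minimal} if it is orthogonal to
$\operatorname{Lie}(\Gamma)\,v$. We need the following results.

\begin{enumerate}
\item[(KN)] \emph{Kempf--Ness} \cite{KN}. An orbit in $W$ is closed if and only if it contains a
minimal vector. The stabilizer $\Gamma_v$ of a minimal vector $v$ is closed under adjoints.
In particular it is reductive, and it preserves $(\operatorname{Lie}(\Gamma)\,v)^\perp$.
\smallskip

\item[(L)] \emph{Luna} \cite{Luna}. If $\Gamma v$ is closed and $N$ is a $\Gamma_v$-stable
complement to $\operatorname{Lie}(\Gamma)\,v$ in $W$, then the morphism
$N\gitq\Gamma_v\to W\gitq\Gamma$ induced by $h\mapsto v+h$ is \'etale at the image of $0$.
\smallskip

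\item[(HM)] \emph{Hilbert--Mumford criterion} \cite[Theorem 4.2]{Birkes}. If $\SL(n)v$ is not
closed, then for some one-parameter subgroup $\lambda$ of $\SL(n)$ the limit
$\lim_{t\to0}\lambda(t)v$ exists and lies outside $\SL(n)v$.
\smallskip

\item[(K)] \emph{K\H{o}nig} \cite{Konig}. A finite bipartite multigraph in which every vertex has
degree $m$ has a perfect matching.
\end{enumerate}

In (HM) we may take $\lambda$ diagonal in an orthonormal basis of $V$. Indeed, the Gram--Schmidt
process gives $p\in\SL(n)$ such that $p\lambda p^{-1}$ is of this kind and
$\lambda(t)p^{-1}\lambda(t)^{-1}$ converges as $t\to0$. Replacing $\lambda$ by $p\lambda p^{-1}$
then only moves the limit within its orbit.

\section{The gradient morphism $\nabla$}

This section contains the proof of Theorem \ref{T:gradient}. Inside $V^{\otimes m}$, consider
\[
E:=S_m\ \subset\ F:=V\otimes S_d,
\]
the tensors symmetric in all slots and in the last $d$ slots, respectively. The inclusion is
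$f\mapsto\frac1m\sum_i x_i\otimes\partial f/\partial x_i$. For $a\in\End(V)$, we write $a_{(i)}$
for $a$ acting in the $i^{th}$ slot. The group
\[
G':=\{(a,g)\in\GL(V)\times\GL(V)\mid \det(a)\det(g)^d=1\}
\]
acts on $F$ by $a_{(1)}g_{(2)}\cdots g_{(m)}$. Its diagonal subgroup
$G:=\{g\mid\det(g)^m=1\}$ preserves $E$. We denote the Lie algebras of these groups by $\fg'$ and
$\fg=\mathfrak{sl}(V)$.

Since $(a,g)$ and $(s^da,s^{-1}g)$ act in the same way for $s\in\CC^*$, the groups $G'$ and
$\SL(n)\times\SL(n)$ have the same invariants on $F$. The invariants of the first factor $\SL(n)$
form the Pl\"ucker algebra of $\Grass(n,S_d)$. Also, $\CC[E]^G$ is the $n^{th}$ Veronese subring
of $\CC[E]^{\SL(n)}$. Therefore
\begin{equation}\label{E:proj}
\Proj\CC[E]^G=\PP(S_m)^{ss}\gitq\SL(n),\qquad
\Proj\CC[F]^{G'}=\Grass(n,S_d)^{ss}\gitq\SL(n),
\end{equation}
and our task is to study the morphism of affine cones $\phi\colon E\gitq G\to F\gitq G'$.

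We start from the fact, familiar in the study of symmetric tensors, that all slots contribute
equally to the moment map.

\begin{lemma}\label{L:minimal}
If $f,h\in E$ and $h\perp\fg f$, then $h\perp\fg' f$. In particular, a vector of $E$ that is
minimal for $G$ is minimal for $G'$.
\end{lemma}

\begin{proof}
As $f$ and $h$ are symmetric, $\langle a_{(i)}f,h\rangle$ does not depend on $i$. So for
$(\xi,\eta)\in\fg'$ we have $\langle(\xi,\eta)f,h\rangle=\langle\zeta f,h\rangle=0$, where
$\zeta:=(\xi+d\eta)/m\in\fg$.
\end{proof}

Fix a non-zero minimal vector $f\in E$, with stabilizers $H\subset G$ and $H'\subset G'$. Both
are reductive, by Lemma \ref{L:minimal} and (KN). Let
\[
Z:=\{a\in\End(V)\mid a_{(1)}f\in E\}=\{a\in\End(V)\mid a_{(1)}f=\cdots=a_{(m)}f\}.
\]
This is Harrison's center of $f$ \cite{Harrison}. Part (1) of the next lemma is due to Harrison,
and the extraction of roots used in part (2) appears in \cite{MRL,HLYZ}. See \cite{Hu} for a
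recent account of the center and its relation to $\nabla f$.

\begin{lemma}\label{L:center}
The following statements hold.
\begin{enumerate}
\item $Z$ is a commutative subalgebra of $\End(V)$.
\item The group $T:=\{(t^{-d},t)\mid t\in Z^\times\}$ lies in $H'$, and every $\gamma\in G'$ with
$\gamma f\in E$ lies in $GT$. Consequently, $G'f\cap E=Gf$ and $H'=HT$.
\item $T$ is normal in $H'$, and there is a decomposition $V=V_1\oplus\cdots\oplus V_k$ such that
$Z$ consists of all operators that are scalar on each $V_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $a,b\in Z$ and $i\ne j$. The tensor $a_{(i)}b_{(j)}f$ does not change when $i$ or $j$ is
replaced by a third index. Since $m\ge3$, it is independent of the pair $(i,j)$, and hence
symmetric. It equals both $(ab)_{(1)}f$ and $(ba)_{(1)}f$. So $ab\in Z$, and $c:=ab-ba$ satisfies
$c_{(1)}f=0$. By symmetry, $f\in(\ker c)^{\otimes m}$. If $c$ were non-zero, the closed orbit of
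$f$ would have $0$ in its closure. Thus $ab=ba$.

(2) For $t\in Z^\times$ we have $t_{(2)}\cdots t_{(m)}f=(t^d)_{(1)}f$, so $T\subset H'$. Suppose
that $\gamma=(a,g)\in G'$ and $\gamma f\in E$. Applying $(g,g)^{-1}$, we see that
$g^{-1}a\in Z^\times$. Every unit of a finite-dimensional commutative $\CC$-algebra has an
$m^{th}$ root, so $g^{-1}a=t^{-m}$ for some $t\in Z^\times$. Then
\[
\gamma=(gt^{-1},gt^{-1})\,(t^{-d},t),
\]
and the first factor is a diagonal element of $G'$, that is, an element of $G$.

(3) Conjugation by $H$ preserves $Z$, so $T$ is normal in $H'=HT$. A closed connected commutative
normal subgroup of a reductive group is a torus. Hence $Z$, which is spanned by $Z^\times$, is a
unital algebra of simultaneously diagonalizable operators. The $V_s$ are its common eigenspaces.
\end{proof}

The next lemma is the main point of the section.

\begin{lemma}\label{L:matching}
The restriction map $\CC[F]^{H'}\to\CC[E]^H$ is surjective.
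\end{lemma}

\begin{proof}
Choose a basis of $V$ adapted to $V_1\oplus\cdots\oplus V_k$, and give an index the \emph{color}
$s$ if the corresponding basis vector lies in $V_s$. Let $c_{i_1\dots i_m}$ be the resulting
coordinates on $V^{\otimes m}$. The group $H$ contains
$\{t\in Z\mid t^m=1\}\simeq\mu_m^k$, which acts diagonally. So every $p\in\CC[E]^H$ is a linear
combination of monomials
\[
\prod_{j=1}^r c_{i_{j1}\dots i_{jm}}
\]
in which, for every $s$, the number of entries $i_{jl}$ of color $s$ is a multiple $mq_s$ of $m$.

Take such a monomial and divide its entries of color $s$ into $q_s$ packets of size $m$. Form the
bipartite multigraph whose vertices are the $r$ factors and the $r$ packets, with one edge for
each entry, joining its factor to its packet. Every vertex has degree $m$. By (K), we can select
one entry in each factor so that exactly $q_s$ of the selected entries have color $s$. Move the
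selected entry of each factor to the first position. This does not change the monomial as a
function on $E$. In the new monomial, the color $s$ occurs $q_s$ times in the first position and
$dq_s$ times in the others. As a function on $F$, it is therefore invariant under all
$(t^{-d},t)\in T$.

Thus $p$ is the restriction of some $\tilde p\in\CC[F]^T$. The Reynolds operator of $H$ commutes
with restriction, and it preserves $\CC[F]^T$ because $H$ normalizes $T$. Applying it to
$\tilde p$, we obtain a lift of $p$ that is invariant under $HT=H'$.
\end{proof}

We conclude by passing to slices, as was proposed in \cite[Section 2]{F1} and done in \cite{FI2}.

\begin{proof}[Proof of Theorem {\rm\ref{T:gradient}}]
By (KN), every point of $E\gitq G$ is represented by a minimal vector, and by
Lemma \ref{L:minimal} the $G'$-orbit of this vector is closed. Two such vectors with the same
image in $F\gitq G'$ therefore lie in one $G'$-orbit. Either both are zero, or they lie in one
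$G$-orbit by Lemma \ref{L:center}(2). So $\phi$ is injective. In particular, only the vertex maps
to the vertex. It follows that $\nabla$ is defined and semistable at every semistable form, and,
by the graded Nakayama lemma, that $\phi$ is finite.

Let $f\ne0$ be minimal, and put $N:=(\fg f)^\perp\subset E$ and $N':=(\fg'f)^\perp\subset F$.
These subspaces are stable under $H$ and $H'$, respectively, and $N\subset N'$ by
Lemma \ref{L:minimal}. The maps $h\mapsto f+h$ give a commutative diagram
\[
\xymatrix{
N\gitq H \ar[r] \ar[d] & N'\gitq H' \ar[d] \\
E\gitq G \ar[r]^{\phi} & F\gitq G'
}
\]
whose vertical arrows are \'etale at the origin, by (L). The composition
$\CC[F]^{H'}\to\CC[E]^H\to\CC[N]^H$ is surjective by Lemma \ref{L:matching}, and it factors
through $\CC[N']^{H'}$. So the top arrow is a closed immersion, and $\phi$ is unramified at the
image of $f$.

Away from the vertex, $\phi$ is thus finite, injective and unramified, and hence a closed
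immersion. The cokernel of $\CC[F]^{G'}\to\CC[E]^G$ is then a finite module supported at the
vertex, so it vanishes in large degrees. By \eqref{E:proj}, $\overline\nabla$ is a closed
immersion.
\end{proof}

\begin{remark}
The matching argument is needed because $T$ does not preserve $E$ when $k>1$. The same happens for
normal spaces. For $f=x_1^4+x_2^4$, the torus $\operatorname{diag}(t,t^{-1})$ acts with weights
$\pm4$ on the normal plane to the orbit of $\nabla f$. The normal line to the orbit of $[f]$,
spanned by $x_1^2x_2^2$, maps to a line in this plane that is not a weight space. For this reason
we do not use \cite[Lemma 4.8]{FI2}, which requires an equivariant closed immersion.
\end{remark}

\section{The morphism $\bA$}

We turn to Theorem \ref{T:bA}. Fix $U\in\Grass(n,S_d)_{\Res}$, with ideal $I$ and functional
$\omega$, and a basis $x_1,\dots,x_n$ of $V$. For $1\le b\le n-1$, put
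$J_b:=(x_{b+1},\dots,x_n)\subset S$. Since $U$ has no base point, $b$ general elements
$g_1,\dots,g_b$ of $U$ have no common zero on the linear space $\PP^{b-1}$ defined by $J_b$. Then
$g_1,\dots,g_b,x_{b+1},\dots,x_n$ is a regular sequence, and
\begin{equation}\label{E:small}
S/\bigl((g_1,\dots,g_b)+J_b\bigr)\ \text{is Gorenstein with socle in degree $b(d-1)$.}
\end{equation}
Let $\Xi:=\{\alpha\mid\omega(x^\alpha)\ne0\}$ be the set of exponents that occur in $\omega$. For
$\alpha\in\Xi$, define
\[
e_b(\alpha):=\alpha_{b+1}+\cdots+\alpha_n-(n-b)(d-1)=b(d-1)-(\alpha_1+\cdots+\alpha_b).
\]
If $w_1+\cdots+w_n=0$, summation by parts gives
\begin{equation}\label{E:abel}
\sum_{i=1}^n w_i\alpha_i=\sum_{b=1}^{n-1}(w_{b+1}-w_b)\,e_b(\alpha).
\end{equation}

Our first lemma is a variant of the argument with monomial orders that gives the semistability of
$\omega$ in \cite{F1,FI1}.

\begin{lemma}\label{L:exchange}
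Given $\alpha\in\Xi$ and $b$, there is $\beta\in\Xi$ with $e_b(\beta)\ge e_b(\alpha)$ and
$e_j(\beta)\ge0$ for all $j\le b$.
\end{lemma}

\begin{proof}
Among all $\beta\in\Xi$ with $e_b(\beta)\ge e_b(\alpha)$, take the one for which
$(\beta_n,\dots,\beta_1)$ is lexicographically largest. Suppose that $e_j(\beta)<0$ for some
$j\le b$. Then $x_1^{\beta_1}\cdots x_j^{\beta_j}$ has degree greater than $j(d-1)$, so by
\eqref{E:small} it is congruent modulo $I$ to a form in $J_j$. Substituting this form in
$x^\beta$, we find $\beta'\in\Xi$ with $\beta'_i\ge\beta_i$ for all $i>j$ and with at least one of
these inequalities strict. As $j\le b$, we have $e_b(\beta')\ge e_b(\beta)$, which contradicts the
choice of $\beta$.
\end{proof}

The second lemma is the recognition criterion \cite[Proposition 3.1]{FI1}, with one of its two
hypotheses removed. The map $\tau$ in the proof is, up to a scalar, the trace of Scheja and
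Storch \cite{SS}; we construct it directly.

\begin{lemma}\label{L:trace}
If $e_b\le0$ on $\Xi$, then $U$ contains $n-b$ linearly independent elements of
$P:=\CC[x_{b+1},\dots,x_n]$.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_b\in U$ be as in \eqref{E:small}, and put $R:=S/(g_1,\dots,g_b)$. The functional
$\omega$ descends to $R$. As $x_{b+1},\dots,x_n$ is a regular sequence on $R$, the $P$-module $R$
is free. By \eqref{E:small}, it has a homogeneous basis $r_0=1,r_1,\dots,r_\ell$ with
\[
0<\deg r_i<b(d-1)\quad\text{for $0<i<\ell$},\qquad \deg r_\ell=b(d-1).
\]
Let $\tau\colon R\to P$ be the coefficient of $r_\ell$. The map $R\to\Hom_P(R,P)$ sending $h$ to
$\tau(h\,\cdot\,)$ is bijective modulo $(x_{b+1},\dots,x_n)$, by the Gorenstein property in
\eqref{E:small}. By the graded Nakayama lemma it is surjective. So there are $r_i^*\in R$ with
$h=\sum_i\tau(hr_i^*)\,r_i$ for all $h\in R$.

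By hypothesis, $\omega$ vanishes on $J_b^{(n-b)(d-1)+1}$. For degree reasons it then vanishes on
$Pr_i$ for all $i<\ell$; that is, $\omega(h)=\omega(\tau(h)r_\ell)$ for all $h\in R$. Since $\tau$
is $P$-linear, we get
\[
\omega\bigl(\tau(h)\,h'\bigr)=\omega\bigl(\tau(h)\tau(h')\,r_\ell\bigr)
=\omega\bigl(h\,\tau(h')\bigr)\qquad\text{for all $h,h'\in R$}.
\]
By \eqref{E:gorenstein}, this shows that $\tau(IR)\subset I\cap P$.

Now write the image in $R$ of an element $g\in U$ as $\sum_i p_ir_i$. The coefficient
$p_i=\tau(gr_i^*)$ lies in $I\cap P$ and has degree $d-\deg r_i$. But $I$ vanishes in degrees less
than $d$, so $p_i=0$ for $i>0$. Thus $g$ is congruent to $p_0\in U\cap P$ modulo
$\langle g_1,\dots,g_b\rangle$, and $\dim(U\cap P)\ge n-b$.
\end{proof}

The two lemmas give the main theorem of \cite{FI1} over $\CC$.

\begin{prop}\label{P:polystable}
If $U\in\Grass(n,S_d)_{\Res}$ is polystable, then so is $\bA(U)$.
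\end{prop}

\begin{proof}
By (KN), we may move $U$ in its orbit so that its Pl\"ucker vector $u\in\bigwedge^nS_d$ is
minimal. We claim that for every orthonormal basis $x_1,\dots,x_n$ and every $b$,
\begin{equation}\label{E:dichotomy}
e_b\le0\ \text{on $\Xi$}\quad\Longrightarrow\quad e_b=0\ \text{on $\Xi$}.
\end{equation}
Let $\rho$ be the one-parameter subgroup with weight $b-n$ on $x_1,\dots,x_b$ and weight $b$ on
$x_{b+1},\dots,x_n$. Write $u=\sum_w u_w$ for the decomposition into $\rho$-weight vectors. If
$e_b\le0$ on $\Xi$, then by Lemma \ref{L:trace} every weight that occurs in $u$ is at least
$bd(b-n)+(n-b)db=0$. Minimality gives $\sum_w w\|u_w\|^2=0$, so $\rho$ fixes $u$. Then $\omega$ is
an eigenvector of $\rho$, which by \eqref{E:abel} means that $e_b$ is constant on $\Xi$. By
Lemma \ref{L:exchange} the constant is non-negative, and \eqref{E:dichotomy} follows.

Suppose that the orbit of $\omega$ is not closed. By (HM), there is a one-parameter subgroup
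$\lambda$, with weights $w_1\le\cdots\le w_n$ in an orthonormal basis $x_1,\dots,x_n$, such that
$\lim_{t\to0}\lambda(t)\omega$ exists and differs from $\omega$. In other words, the function
\eqref{E:abel} is non-positive on $\Xi$ and not identically zero there. Let $b$ be the largest
index for which $(w_{b+1}-w_b)e_b$ is not identically zero on $\Xi$. By \eqref{E:dichotomy}, $e_b$
takes a positive value on $\Xi$. By Lemma \ref{L:exchange}, there is $\beta\in\Xi$ with
$e_b(\beta)>0$ and $e_j(\beta)\ge0$ for all $j<b$. Then \eqref{E:abel} is positive at $\beta$, a
contradiction.
\end{proof}

The rest is formal, and we follow \cite[\S2.5]{AI2} and \cite[Corollary 5.3]{FI1}.

\begin{proof}[Proof of Theorem {\rm\ref{T:bA}}]
For $\omega\in\D_\nu$, put $K(\omega):=\{g\in S_d\mid\omega(gS_{\nu-d})=0\}$. The points
$[\omega]$ for which $K(\omega)$ has dimension $n$ and no base point form a locally closed
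subvariety $Y\subset\PP(\D_\nu)$, and $K\colon Y\to\Grass(n,S_d)_{\Res}$ is a morphism. We have
$K\circ\bA=\mathrm{id}$ by \eqref{E:gorenstein}, and $\bA\circ K=\mathrm{id}$ because $\omega$
vanishes on the hyperplane $K(\omega)S_{\nu-d}$. So $\bA$ is an isomorphism onto $Y$.

The closure of any orbit in $\Grass(n,S_d)_{\Res}$ contains a polystable point of
$\Grass(n,S_d)_{\Res}$. By Proposition \ref{P:polystable}, the closure of any orbit in $Y$
contains a point of $Y$ that is polystable in $\PP(\D_\nu)$. As semistability is an open
condition, $Y\subset\PP(\D_\nu)^{ss}$.

Let $\pi$ be the quotient map of $\PP(\D_\nu)^{ss}$, let $\overline Y$ be the closure of $Y$ in
$\PP(\D_\nu)^{ss}$, and put $B:=\overline Y\setminus Y$. The set $B$ is closed and invariant, and
every point of $\pi(Y)$ is the image of a closed orbit that does not meet $B$. Hence $\pi(Y)$ lies
in the open complement $\Omega$ of $\pi(B)$. It follows that
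$Y=\overline Y\cap\pi^{-1}(\Omega)$ is closed in $\pi^{-1}(\Omega)$, and so
$Y\gitq\SL(n)\to\Omega$ is a closed immersion.
\end{proof}

\end{document}
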